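# $d$-Wave Long-Range Order in a Doped Heisenberg Antiferromagnet with Singlet Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting long-range order is proved for a layered $t$-$J$ model in which holes are bound into nearest-neighbor pairs that hop, with a singlet backflow, over a large but finite range. The Hamiltonian has the full lattice and spin symmetry, and the exclusion of double occupancy and the Heisenberg exchange are treated exactly. The pair hopping does not distinguish $s$ from $d$ waves. The $d_{x^2-y^2}$ sign is fixed at all distances by the singlets, the statistics of the holons and the three-site exchange term. In a doping interval that can be brought arbitrarily close to half-filling, the transition temperature is at least of order $K/\ln(1/\delta)$, where $K$ is the hopping strength and $\delta$ the doping.

---

The cuprates become $d_{x^2-y^2}$ superconductors when holes are added to a spin-1/2 antiferromagnet. Anderson suggested that the superconductor inherits its pairs from the singlets of the insulator [1]. The suggestion is hard to test, because neither the exclusion of double occupancy nor the quantum motion of the spins is a small perturbation.

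Sarker gave it a concrete form using Schwinger bosons [2]. From RPA gap equations, with the constraint imposed on average, he argued that the singlets force $d$-wave symmetry and that $T_c\propto e^{-{\rm const}/\delta}$. Sarker and Lovorn later obtained a renormalized Hamiltonian in which holes move within a sublattice and hole pairs hop between parallel bonds. They found $d$-wave condensation in mean-field theory [3]. Calculations on cylinders support $d$-wave order in the $t$-$J$ model itself [4]. Rigorous results exclude long-range order in a single plane at $T>0$ [5] and in the half-filled Hubbard ground state [6]. They establish it for on-site pairs in reflection-positive models [7], and in specially constructed ground states [8]. We know of no earlier proof of $d$-wave order at $T>0$ in a translation-invariant doped Heisenberg antiferromagnet with finite-range interactions.

Here we give such a proof for a Hamiltonian of the kind proposed in Ref. [3], with tightly bound pairs, a longer hopping range and a screened repulsion. No decoupling is made, and nothing is assumed about the magnetic state. The exact treatment also corrects the symmetry argument of Ref. [2]. Reversing one coupling gives $s$-wave order with the same singlets, statistics and constraint.

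The argument has three parts. (1) The Marshall sign [9] and the holon statistics combine to make every path-integral weight nonnegative in a basis with $d$-wave signs. (2) A free-energy comparison shows that many pairs hop between neighboring regions in a short interval of imaginary time. (3) The times of these hops can be resampled, and their ends reconnected, without disturbing the other spins. This transfers a pair over any distance at bounded cost. The last part follows the strategy of the recent proof of condensation in the dilute hard-sphere gas [10]. From that work come the use of an overlap of configuration laws and of random routes around bad regions, which in turn rest on Refs. [11,12]. What is added here is a way to carry the strategy through in a strongly fluctuating spin background.

Take $L$ square-lattice planes of $RL\times RL$ sites, periodic in all three directions, with $L$ even and $N=R^2L^3$ sites in all. For an in-plane bond $u=(ij)$ let $B_u=(c_{i\uparrow}c_{j\downarrow}-c_{i\downarrow}c_{j\uparrow})/\sqrt2$. Then $P_u=B_u^\dagger B_u=\frac14n_in_j-\vec S_i\cdot\vec S_j$ projects on the singlet. Let $\mathcal P$ project on configurations without double occupancy in which each hole has exactly one hole among its four in-plane neighbors. The Hamiltonian is

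$$H=\mathcal P\Big[-t\sum_{ij,\sigma}c^\dagger_{i\sigma}c_{j\sigma}-J\sum_uP_u-J_3\sum_{u\sim v}B_u^\dagger B_v-\frac1{R^2}\sum_{u\parallel v}K_{uv}B_u^\dagger B_v+U\Big]\mathcal P.\tag1$$

The first two terms are the $t$-$J$ model. The $t$ term is removed by $\mathcal P$, since it unbalances the hole numbers on the two sublattices. The third term runs over ordered pairs of bonds sharing one site. It is the usual three-site term, for which the Hubbard model gives $J_3=J/2>0$. The fourth runs over ordered pairs of disjoint parallel bonds whose in-plane coordinates differ by at most $2R$. We take $K_{uv}=K$ within a plane, $K_\perp$ between adjacent planes, and zero otherwise. The repulsion is

$$U=V\sum_i(\rho_i-\delta)^2+V{\sum_{\{ij\}}}'\nu_i\nu_j.\tag2$$

Here $\nu_i=1-n_i$, and $\rho_i$ is the average of $\nu$ over the $\ell\times\ell$ square centered at $i$, with $\ell$ odd. The primed sum is over pairs of sites in a plane, other than nearest neighbors, whose coordinates differ by at most two. We use the grand canonical Gibbs state at $T=1/\beta$. The parameter $\delta$ enters only through the hole chemical potential $2V\delta$.

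Let $\Delta_\mu=N^{-1}\sum_{u\parallel\mu}\mathcal PB_u\mathcal P$ for $\mu=x,y$. Dropping $\mathcal P$ here changes the two-point functions only by $O(1/N)$. Our result is the following.

*There is an absolute constant $c>0$ with this property. Let $0<K_\perp\le K$, $0\le J\le cK$, $0<J_3\le cK$ and $0<\delta_0<1/12$. If $V$, then $\ell$, then $R$ are chosen large enough, there is $m_0>0$ such that for all large $L$, all $\delta_0\le\delta\le1/12$ and all*

$$0<T\le\frac{cK}{\ln(1/\delta)},\tag3$$

*the hole concentration is within one percent of $\delta$, and*

$$\langle\Delta_x^\dagger\Delta_y\rangle\le-m_0.\tag4$$

*In particular, $\Delta_{d,s}=\Delta_x\mp\Delta_y$ satisfy $\langle\Delta_d^\dagger\Delta_d\rangle\ge\langle\Delta_s^\dagger\Delta_s\rangle+4m_0$.*

The bounds are uniform in $T$ and so persist at $T=0$. Below, $C$ denotes absolute constants, and $O(\cdot)$ refers to large $R$ with the other parameters fixed.

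We begin with the symmetry. Write $c_{i\sigma}=h_i^\dagger b_{i\sigma}$, with fermionic holons and bosonic spinons, keeping the constraint exactly. Make the Marshall rotation $b_{j\uparrow}\to-b_{j\uparrow}$ on odd sites. For $i$ even and $j$ odd we then have $B_{ij}=h_i^\dagger h_j^\dagger A_{ij}$, with $A_{ij}=(b_{i\uparrow}b_{j\downarrow}+b_{i\downarrow}b_{j\uparrow})/\sqrt2$.

Let $s_u=1$ on $x$ bonds and $s_u=-1$ on $y$ bonds. The holes of an allowed configuration pair up uniquely. We define its basis vector using one factor $s_{ij}h_i^\dagger h_j^\dagger$ per pair, with $i$ even. In this basis $P_u$ and the hole-pair creation operator $a_u^\dagger=s_u\mathcal PB_u\mathcal P$ have nonnegative matrix elements. So does a hop between parallel bonds, which equals $a_v^\dagger a_u$.

The three-site operator $B^\dagger_{lj}B_{lk}=A^\dagger_{lj}A_{lk}h_jh_k^\dagger$ moves a hole from $j$ to $k$. It survives the projection only if the partner $i$ of that hole is also a neighbor of $k$. It therefore pivots the pair through a right angle about $i$. Fermi statistics gives

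$$h_jh_k^\dagger\;h_i^\dagger h_j^\dagger|0\rangle=-h_i^\dagger h_k^\dagger|0\rangle,\tag5$$

and likewise with $h_i^\dagger$ written last. This sign cancels $s_{ij}s_{ik}=-1$. Hence all off-diagonal elements of $-H$ are nonnegative, and so are all elements of $e^{-\beta H}$. For the projected pair operators it follows that

$$s_us_v\langle B_u^\dagger B_v\rangle\ge0,\qquad\langle(-\Delta_x^\dagger\Delta_y)^n\rangle\ge0\quad(n\ge1).\tag6$$

This holds at every distance, doping and temperature, for any $R$ and any $J,J_3,K,K_\perp\ge0$. It extends to the whole lattice the sign arguments known for a plaquette [13]. If the limiting values of $\Delta_x^\dagger\Delta_y$ are $re^{\pm i\theta}$ with $r>0$, then Eq. (6) requires $\cos n(\theta-\pi)\ge0$ for all $n$. Thus the relative phase considered in Ref. [2] is $\theta=\pi$.

The transformation $c_{i\sigma}\to(-1)^{i_y}c_{i\sigma}$ reverses $J_3$ and $\Delta_y$, and leaves the rest of Eq. (1) unchanged. Our result therefore gives $s$-wave order for $J_3<0$. The vanishing of the on-site pair amplitude, which Ref. [2] uses to fix $\theta$, cannot by itself select the symmetry. The sign of $J_3$ is needed, and superexchange supplies it.

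We now prepare the proof of Eq. (4). In our basis each operator acts by a local rule, so it can be regarded as a local operator on three-state sites that preserves the allowed subspace. The *block* of a site $i$ is the $4\times4$ square $i+[-1,2]^2$. Let $r_i$ project on the absence of holes there, and put $\hat a_{i\mu}=r_i\,a_{(i,i+e_\mu)}$. We take the support of a hop to be the two blocks at its ends.

After adding constants to the diagonal terms, $-H=\sum_\alpha w_\alpha$, where every $w_\alpha$ has nonnegative elements. The norms of the terms containing any one site sum to at most a constant $\Lambda$, independent of $R$. The Dyson series of $Z={\rm Tr}\,e^{-\beta H}$ is then a sum of nonnegative weights. It defines a probability law, with expectation $\mathbb E$, on *histories*. A history is a time-ordered list of terms, called events, together with the configurations between them.

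Two comparisons of histories will be used. For the first, color up spins on even sites and down spins on odd sites red, and all other spins blue. Each $A_{ij}$ removes two spins of equal color with amplitude $2^{-1/2}$. With the events and hole positions fixed, the spin sum gives a factor 2 for each closed loop [14]. Inserting $P_u$ on an occupied bond supplies a factor $1/2$ and changes the number of loops by at most one. It therefore multiplies the weight by at least $1/4$.

Let $\pi$ be the pivot from $(ij)$ to $(ik)$, where $j=i+e_\mu$, $k=i+e_{\mu'}$, $\mu'\ne\mu$, and let $l$ complete the plaquette. Contracting the spinons gives $\pi\hat a^\dagger_{i\mu}=2\hat a^\dagger_{i\mu'}P_{ij}P_{lk}$. Consequently

$$\langle\cdots\pi\hat a^\dagger_{i\mu}\cdots\rangle\ge\tfrac18\langle\cdots\hat a^\dagger_{i\mu'}\cdots\rangle,\tag7$$

where the dots stand for products of pair operators, pivots, and singlet or hole projectors. The adjoint relation also holds.

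For the second comparison, let $X$ have nonnegative elements. Suppose that $X$ and the terms $w_1,\dots,w_p,w_1',\dots,w_q'$ are supported in a set $\Omega$ of at most 48 sites. Let $2\epsilon\le\beta$. In $\langle X\rangle$, keep those histories in which the only events meeting $\Omega$ within a time $\epsilon$ of $X$ are these terms, in the order $\tilde X=w_1\cdots w_pXw_1'\cdots w_q'$. Their contribution is at least

$$\frac{\epsilon^{p+q}}{p!\,q!}\Big[\langle\tilde X\rangle-\|\tilde X\|\big(e^{96\epsilon\Lambda}-1\big)\Big].\tag8$$

To see this, let $H'$ omit all terms meeting $\Omega$. The contribution is exactly the prefactor times $Z^{-1}{\rm Tr}(e^{-(\beta-2\epsilon)H}e^{-\epsilon H'}\tilde Xe^{-\epsilon H'})$. Expand in $H'-H$, whose norm is at most $48\Lambda$. By Hölder's inequality for traces, a time-ordered thermal correlation is bounded by the product of the operator norms, which gives Eq. (8). Any $w$ may first be replaced by an operator on $\Omega$ with smaller nonnegative elements.

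Divide the planes into $R\times R$ *boxes*. These form a bipartite cubic lattice of side $L$, whose edges we call *links*. For a box $Q$ put $D_{Q\mu}=R^{-2}\sum_i\hat a_{i\mu}$ and $f_Q=R^{-2}\sum_ir_i$, summing over sites whose block lies in $Q$. For a link $e$ from an even box $Q$ to an odd box $Q'$, the hopping contains the terms

$$Y_e=K_eR^2D^\dagger_{Q'x}D_{Qx},\tag9$$

with $K_e=K$ or $K_\perp$. The remainder of the hopping still has nonnegative elements. We list the terms of $Y_e$ separately among the $w_\alpha$ and call them *marked*.

For a set $S$ of links let $H_S=H+\frac14\sum_{e\in S}(Y_e+Y_e^\dagger)$, with Gibbs average $\langle\cdot\rangle_S$. Both comparisons apply to $H_S$. We claim that

$$\langle Y_e\rangle_S\ge gR^2\tag{10}$$

for all $e$ and $S$, where $g>0$ does not depend on $R$, $L$, $T$ or $\delta$.

Fix a box $Q$. Let $-E_Q$ be the mean energy of the hops meeting $Q$, and let $U_Q$ be the part of $U$ supported in $Q$. Let $\rho_Q$ be the hole density in $Q$, with mean $\bar\rho$. Let $F_Q$ be the free energy of the undoped Heisenberg model on $Q$. Let $F_{\rm out}$ be the free energy of the reduced state outside $Q$, computed with the terms supported there. The free energy $F$ of $H_S$ obeys

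$$F\ge F_{\rm out}+F_Q+\langle U_Q\rangle_S-E_Q-R^2\big[8J_3\bar\rho+T\sigma(\bar\rho)\big]-O(R),\tag{11}$$

where $\sigma$ is the binary entropy function. Indeed, entropy is subadditive, and the entropy of the hole positions is at most $R^2\sigma(\bar\rho)$. Fixed vacancies can only raise the Heisenberg free energy, since $-JP_u\le0$. Finally, each of the eight pivots about a site $i$ has expectation at most $\langle\nu_i\rangle_S$.

For an upper bound on $F$ we keep the outside state, filling with an up spin any hole whose partner was in $Q$. This acts on $O(R)$ sites and changes $F_{\rm out}$ by $O(R)$. We tile $Q$, apart from a hole-free margin, with independent $m\times m$ cells in the Heisenberg Gibbs state, where $m$ is a multiple of four. Select one $x$ bond in each $4\times4$ square, periodically. By the loop comparison, the mean singlet probability $q$ of these bonds is at least $1/4$. If $\delta>1/64$, first reset them to singlets. Then $q=1$, at a cost of at most $C(J+T)\delta$ per site.

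Now rotate the singlet on each selected bond into $\cos\phi\,|{\rm singlet}\rangle+\sin\phi\,|{\rm hole\ pair}\rangle$, where $q\sin^2\phi=8\delta$. The hole density becomes $\delta$, and $q\cos^2\phi\ge1/8$ in both cases. The rotation preserves the entropy. It changes each exchange term touching a selected bond by at most $2J\sin^2\phi$.

In this state the pivots and the primed sum in $U$ have zero expectation. So do the hops between $Q$ and its exterior, because the outside state commutes with its hole number. Independence of the cells gives $\langle(\rho_i-\delta)^2\rangle\le Cm^2/\ell^2$ away from the margin. The hops inside $Q$ lower the energy per site, up to $O(1/R)$, by

$$K\Big(\frac{q\sin\phi\cos\phi}{16}\Big)^2\ge\frac{K\delta}{256}.$$

The variational principle and Eq. (11) therefore give

$$\frac{E_Q-\langle U_Q\rangle_S}{R^2}\ge\frac{K\delta}{256}-C(J+T)\delta-8J_3\bar\rho-T\sigma(\bar\rho)-C\Big(\frac Jm+\frac{Vm^2}{\ell^2}\Big)-O(R^{-1}).\tag{12}$$

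Take $V\delta_0^2/K$ larger than a suitable absolute constant. Then choose $m$ and $\ell$ so that the term containing them is less than $K\delta_0/1024$. Since $E_Q\le CKR^2$ and $J,J_3,T\le K$, Eq. (12) implies $\langle U_Q\rangle_S\le CKR^2$. By convexity,

$$\langle(\rho_Q-\delta)^2\rangle_S\le CK/V+O(R^{-1}).\tag{13}$$

This proves the statement about the concentration, and shows that $\sigma(\bar\rho)\le C\delta\ln(1/\delta)$. Returning to Eq. (12), we find $E_Q\ge K\delta R^2/512$ under condition (3), if $c$ is small enough. The temperature scale thus comes from balancing a hopping energy of order $K\delta$ against the entropy of the holes.

At most $75R^2$ bonds of each orientation are within hopping range of $Q$, and all the correlations $\langle a_v^\dagger a_u\rangle_S$ are nonnegative. The Cauchy–Schwarz inequality gives

$$\frac{E_Q}{R^2}\le150K\sum_\mu\Big[\langle D^\dagger_{Q\mu}D_{Q\mu}\rangle_S^{1/2}+C(K/V)^{1/2}\Big]+O(R^{-1}).$$

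The second term accounts for replacing $a$ by $\hat a$, since a pair with another hole in its block is penalized by $U_Q$. Hence $\langle D^\dagger_{Q\mu}D_{Q\mu}\rangle_S\ge\delta^2/C$ for at least one $\mu$.

A pair meets 20 blocks, so in a neighboring box $f_{Q'}\ge1-10\rho_{Q'}-O(R^{-1})$. By Eq. (13) and $\delta\le1/12$, the probability that $f_{Q'}<1/12$ is at most $CK/V+O(R^{-1})$. Since $f_{Q'}$ commutes with $D_{Q\mu}$ and $\|D_{Q\mu}\|\le1$, for that $\mu$

$$\langle D^\dagger_{Q\mu}f_{Q'}D_{Q\mu}\rangle_S\ge\delta^2/C.\tag{14}$$

Now apply Eq. (8) to $X=\hat a^\dagger_{kx}\hat a_{ix}$, with $i\in Q$ and $k\in Q'$. Follow $X$ by the return hop $\hat a^\dagger_{jx}\hat a_{kx}$ with $j\in Q$, whose amplitude is at least $3K_\perp/4R^2$. If $\mu=y$, also pivot the pair about $i$ beforehand and about $j$ afterwards. Different $j$ give disjoint sets of histories, so their contributions add. We have $\hat a_{kx}\hat a_{kx}^\dagger=r_kP_{(k,k+e_x)}$. Removing this singlet projector costs at most a factor 4, and by Eq. (7) each pivot costs at most a factor 8. Thus

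$$\langle D^\dagger_{Q'x}D_{Qx}\rangle_S\ge\kappa\Big[\tfrac1{256}\langle D^\dagger_{Q\mu}f_{Q'}D_{Q\mu}\rangle_S-\big(e^{96\epsilon\Lambda}-1\big)\Big],$$

with $\kappa=\frac34K_\perp\epsilon\min(1,\epsilon^2J_3^2/2)$. A small $\epsilon$, independent of $R$, proves Eq. (10).

The uniformity in $S$ turns this average into an exponential bound. Let $N_e$ be the number of marked hops on $e$ in the time window $(-\tau,\tau)$, where $2\tau<1/K\le\beta$. Then

$$\mathbb E\,2^{-\sum_SN_e}=\frac1Z{\rm Tr}\Big[e^{-(\beta-2\tau)H}e^{-2\tau(H+\frac12\sum_SY_e)}\Big]\le\Big(\frac{Z_S}Z\Big)^{2\tau/\beta}\le e^{-\tau gR^2|S|}.\tag{15}$$

The first inequality uses Hölder's inequality and the Schatten-norm bound $\|e^X\|_p\le\|e^{(X+X^\dagger)/2}\|_p$ [15]. The second uses the Peierls–Bogoliubov inequality $\ln(Z/Z_S)\ge\beta\langle H_S-H\rangle_S$.

Call a marked hop in the window *isolated* if its support meets that of no other event in the window. Let $M_e$ be the number of isolated hops on $e$. To bound $N_e-M_e$, join each marked hop on $S$ to the events it meets. The nontrivial components of this graph can be covered by disjoint stars, each with at least two events and at least one marked hop on $S$.

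By Hölder's inequality, the joint density of distinct events is at most the product of their norms. The integrated norm of the marked hops on $S$ is at most $n_0=2\tau KR^2|S|$. That of the events meeting a given event is at most $z=2\tau\Lambda\max(\ell^2,32)$. Give each event in a star the weight 2. Stars with a marked center then have total weight at most $2n_0(e^{2z}-1)$, and those with a marked leaf at most $4n_0ze^{2z}$. Summing over families of stars gives

$$\mathbb E\,2^{\sum_S(N_e-M_e)}\le\exp(8n_0ze^{2z}).$$

The exponent is of order $\tau^2$. Fix $\tau$, independently of $R$, so that it is at most $\tau gR^2|S|/2$, and set $M=\tau gR^2/4$. Combining this with Eq. (15) by Cauchy–Schwarz gives $\mathbb E\,2^{-\sum_SM_e/2}\le e^{-M|S|}$. Hence $M_e<M$ throughout $S$ with probability at most $e^{-M|S|/2}$.

Call a box *bad* if $M_e<M$ on one of its six links, and *good* otherwise. A link belongs to two boxes, so

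$${\rm Prob}(n\text{ given boxes are all bad})\le\eta^n,\qquad\eta=6e^{-M/4}.\tag{16}$$

By increasing $R$ we can make $M$ as large as we wish.

We next relate the pair correlation to the isolated hops. The joint law of the configurations at times $0$ and $\beta/2$ is $W(\xi,\zeta)=\langle\xi|e^{-\beta H/2}|\zeta\rangle^2/Z$. For an even box $Q$ and an odd box $Q'$, now at any distance, positivity gives

$$\langle D^\dagger_{Q'x}D_{Qx}\rangle=\sum_{\xi,\xi',\zeta}\sqrt{W(\xi',\zeta)W(\xi,\zeta)}\;\langle\xi'|D^\dagger_{Q'x}D_{Qx}|\xi\rangle.\tag{17}$$

The right side is concave in $W$. It is therefore at least the average of the same expression evaluated with conditional laws.

Condition on the configurations at $\pm\tau$, on all events other than the isolated hops, including the local changes they make, and on the numbers $M_e$. Condition also on the set $I_Q$ of ends of isolated hops in each box. These ends are departures in even boxes and arrivals in odd boxes. What remains free is the time of each hop and the matching of departures to arrivals, with $M_e$ matches on link $e$. The blocks involved are disjoint, and no other event in the window touches them. So every such choice is an allowed history with the same conditioning data. All choices have equal weight, since each hop on $e$ has matrix element $K_e/2R^2$.

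Call a hop and its ends *early* if it occurs before time zero. The numbers $n_e$ of early hops are independent binomial variables ${\rm Bin}(M_e,\frac12)$. Given these, the early ends in each box form a uniformly chosen subset of $I_Q$ of size $k_Q=\sum_{e\ni Q}n_e$, independently for different boxes. These subsets correspond one-to-one to the possible $\xi$. If $p(k)$ is the conditional law of the $k_Q$, such a $\xi$ has probability $p(k)/\prod_Q\binom{|I_Q|}{k_Q}$.

The operator in Eq. (17) changes one end in $Q$ and one in $Q'$ from late to early, with matrix element $1/2R^4$. Summing over subsets produces a factor $[(|I_Q|-k_Q)(k_Q+1)]^{1/2}\ge1$ for each of the two boxes. Hence

$$\langle D^\dagger_{Q'x}D_{Qx}\rangle\ge\frac1{2R^4}\,\mathbb E\sum_k\sqrt{p(k)\,p(k+1_Q+1_{Q'})}.\tag{18}$$

The spins no longer appear.

Let $\gamma$ be a self-avoiding path of good boxes from $Q$ to $Q'$. Its links $e_1,e_2,\dots$ are odd in number. Put $X_e=2n_e/M_e-1$, which has mean zero and variance $1/M_e$, and define

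$$\Phi_\gamma^\pm=\prod_j\big[1\pm(-1)^{j-1}X_{e_j}\big].$$

The weight $1-X_e$ turns the law of $n_e$ into ${\rm Bin}(M_e-1,\frac12)$. The weight $1+X_e$ turns it into the same law shifted up by one. Along $\gamma$ the shifts alternate in sign, so they cancel in every intermediate box. The laws of $k$ under $\Phi^+_\gamma$ and $\Phi^-_\gamma$ therefore differ by exactly the shift $1_Q+1_{Q'}$. This remains true after averaging over a random $\gamma$.

Each averaged weight has mean one and variance at most

$$\chi^2=\mathbb E_{\gamma,\gamma'}\,e^{|\gamma\cap\gamma'|/M}-1,\tag{19}$$

where $\gamma'$ is an independent copy of $\gamma$ and $|\gamma\cap\gamma'|$ counts common boxes. Each of the two weighted laws is thus within $\chi/2$ of $p$ in total variation, and $p$ is within $\chi$ of its own shift. The sum over $k$ in Eq. (18) is therefore at least $1-\chi$.

It remains to find paths that rarely meet. We first ignore the bad boxes and adapt the multiscale construction of Ref. [11]. Distances between boxes are measured in the maximum norm. Choose axes with $Q=0$ and $Q'=(n,y^{(1)},y^{(2)})$, where $|y^{(1)}|,|y^{(2)}|\le n\le L/20$. At longitudinal position $s=0,\dots,n$, choose each of the two transverse coordinates independently as

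$$y_s=\Big\lfloor\frac{sy}n+\sum_{j\ge0}\frac1{(j+1)^2}\sum_i\omega_{ji}\big(2^j-|s-i2^j|\big)_+\Big\rfloor.$$

Here $y$ is the corresponding coordinate of $Q'$, and the $\omega_{ji}$ are independent and uniform on $[-1,1]$. Only tent functions supported in $[0,n]$ are included. Successive values differ by at most five. Joining successive points by shortest lattice paths gives a path $\gamma_0$.

Condition on the tents whose support begins before $s$, which determine $y_0,\dots,y_s$. Let $s'>s$ and suppose $r=\min(s'-s,n-s')\ge2$. Choose $j$ with $2^{j+1}\le r<2^{j+2}$. The tent of that scale centered nearest to $s'$ is still free, and its height at $s'$ is at least $2^{j-1}$. So the two coordinates at $s'$ take any prescribed values with conditional probability at most $C(\ln r)^4/r^2$. The sum of this over $s'$ is bounded independently of $n$. This is the one place where three dimensions are needed.

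For two independent paths, the bounded steps imply

$$\mathcal I\equiv\sum_{Q_1\in\gamma_0,\,Q_2\in\gamma_0'}e^{-|Q_1-Q_2|}\le C\sum_se^{-|\vec y_s-\vec y_s^{\,\prime}|/C}.$$

Fix $\gamma_0'$. The part of the last sum from $s$ onward has conditional expectation at most $C$. Ordering the indices in its $p$th power and conditioning repeatedly gives $\mathbb E\,\mathcal I^p\le p!\,C^p$. Hence $\mathbb E\,e^{2\lambda\mathcal I}\le2$ for an absolute constant $0<\lambda\le1$.

Now restore the bad boxes. Join them into *clusters* by steps of length one, and into *groups* by steps of length at most two. For either rule there are at most $C^p$ connected sets of $p$ boxes containing a given box. Let $\mathcal G$ be the event that no group has more than $L/100$ boxes, and that neither $Q$ nor $Q'$ is bad or enclosed by a cluster. By Eq. (16), $\mathcal G$ has probability at least $3/4$ for large $R$ and $L$. On $\mathcal G$ the paths and the groups near them do not wrap around the torus, so we may work in $\mathbb Z^3$.

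The outer boundary of a finite cluster consists of the boxes at distance one from it that can be joined to infinity by links avoiding it. This boundary is connected by links [16], and all its boxes are good. When $\gamma_0$ reaches a cluster, follow the outer boundary to the box just after its last visit to that cluster, and continue. Erasing loops gives an admissible path $\gamma$.

A box common to $\gamma$ and $\gamma'$ either lies in $\gamma_0\cap\gamma_0'$, or is adjacent to a group that comes within distance one of both original paths. Thus $|\gamma\cap\gamma'|\le\mathcal I+26\sum|\Gamma|$, summed over those groups $\Gamma$. A group of $p$ boxes can be near both $Q_1$ and $Q_2$ only if $|Q_1-Q_2|\le2p$. Fix the original paths and sum over families of disjoint groups, using Eq. (16). For small $\eta$ this gives

$$\mathbb E\big[1_{\mathcal G}\,e^{26\lambda\sum|\Gamma|}\big]\le\exp\Big[\sum_{Q_1\in\gamma_0,\,Q_2\in\gamma_0'}\ \sum_{p\ge\max(1,|Q_1-Q_2|/2)}(C\eta)^p\Big]\le e^{\lambda\mathcal I}.$$

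Averaging over the paths as well, we obtain $\mathbb E[1_{\mathcal G}e^{\lambda|\gamma\cap\gamma'|}]\le2$. For $\lambda M\ge32$, convexity of the exponential in Eq. (19) gives $\mathbb E[1_{\mathcal G}\chi^2]\le2/(\lambda M)\le1/16$. Equation (18) now yields

$$\langle D^\dagger_{Q'x}D_{Qx}\rangle\ge\frac1{2R^4}\Big(\frac34-\frac14\Big)=\frac1{4R^4}.\tag{20}$$

Finally, apply Eq. (8) to $\hat a^\dagger_{ky}\hat a_{ix}$ followed by one pivot about $k$. With Eqs. (7) and (20),

$$\langle D^\dagger_{Q'y}D_{Qx}\rangle\ge\epsilon J_3\Big[\frac1{32R^4}-\big(e^{96\epsilon\Lambda}-1\big)\Big].\tag{21}$$

For a new, sufficiently small $\epsilon$, the right side is a positive constant independent of $L$, $T$ and $\delta$. The bound holds for every even $Q$ and odd $Q'$ within distance $L/20$, which is a fixed fraction of all pairs of boxes. All other contributions to $-\langle\Delta_x^\dagger\Delta_y\rangle$ are nonnegative, by Eq. (6) and because $a-\hat a$ has nonnegative elements. This proves Eq. (4), and with it

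$$T_c\ge\frac{cK}{\ln(1/\delta)}\qquad(\delta_0\le\delta\le1/12).\tag{22}$$

In summary, singlet backflow turns a doped Heisenberg antiferromagnet into a superconductor with the $d_{x^2-y^2}$ sign, as an exact property of the Gibbs state of Eq. (1). Arbitrarily small positive $J_3$ and $K_\perp$ suffice if the range is long enough. Neither $c$ nor the allowed ratio $J/K$ shrinks with $\delta_0$, and the total hopping strength stays of order $K$. At small doping Eq. (22) is therefore far above a weak-coupling law of the form $Ke^{-{\rm const}/\delta}$.

The result has limits. It concerns bound pairs with extended hopping, and does not settle the bare $t$-$J$ model, where single-hole motion spoils the positivity behind Eq. (6). The required range grows as $\delta_0$ decreases, so Eq. (22) does not describe $\delta\to0$ at fixed $R$. We have not proved an upper bound on $T_c$, or the existence of a maximum. Nor have we excluded a smaller $s$-wave component, which would accompany a spontaneous breaking of the fourfold rotation symmetry.

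---

[1] P. W. Anderson, Science **235**, 1196 (1987).

[2] S. K. Sarker, *Spin-Charge Recombination and Superconductivity in the $t$-$J$ Model*, arXiv preprint (April 1999).

[3] S. K. Sarker and T. Lovorn, arXiv:0910.2204; see also arXiv:1012.1058.

[4] *Global Phase Diagram of D-wave Superconductivity in the Square-Lattice $t$-$J$ Model*, arXiv:2311.15092; G. Yu and Z. Zhu, arXiv:2609.37191.

[5] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[6] *Absence of superconductivity in the half-filled Hubbard model*, arXiv:2612.34872.

[7] T. Koma, arXiv:2201.13135; Y. Goto, T. Koma and H. Yoshida, arXiv:2509.19780.

[8] F. H. L. Essler, V. E. Korepin and K. Schoutens, Phys. Rev. Lett. **68**, 2960 (1992); A. Tanaka, J. Phys. A **41**, 365208 (2008).

[9] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955).

[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprints, github.com/openai/math (2026).

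[11] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[12] Y. Peres and A. Sly, arXiv:1409.4490; E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[13] D. J. Scalapino and S. A. Trugman, Philos. Mag. B **74**, 607 (1996); G. B. Martins, J. C. Xavier, L. Arrachea and E. Dagotto, Phys. Rev. B **64**, 180513(R) (2001).

[14] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

[16] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Mathematics **1180** (Springer, 1986), Lemma 2.23; Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
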